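# Invariant measures for Feller chains without equicontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szarek proved that a Feller chain on a complete separable metric space has an invariant probability measure if it is equicontinuous at a point whose neighbourhoods are visited with positive frequency. This theorem and its later extensions require a certain oscillation to vanish. We show that it suffices for the oscillation to be bounded by any constant smaller than its trivial bound 1, and that this is optimal. We also show that equicontinuity can be replaced by the existence, for each δ, of couplings that eventually stay δ-close with a positive probability, which may depend arbitrarily on δ. Both results come from a general criterion that is necessary and sufficient for existence.

## 1. Introduction

Throughout, $(X,\rho)$ is a complete separable metric space and $P$ is a Feller transition kernel, that is, $PC_b(X)\subset C_b(X)$. The chain $(X_n)$ started at $x$ has law $\mathbb P_x$. Put
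$$Q_n=\frac1n\sum_{i=1}^nP^i,\qquad L_nf=\frac1n\sum_{i=1}^nf(X_i),\qquad A^\delta=\{x:\rho(x,A)<\delta\}.$$
For $\ell\in\mathbb N$, let $\mathcal L_\ell$ be the set of $\ell$-Lipschitz functions $X\to[0,1]$, and let $\mathcal L=\bigcup_\ell\mathcal L_\ell$. Balls are open.

### 1.1. Known results

The following recurrence conditions at a point $z$ appear in the literature.

- **(E)** For every ball $B$ about $z$ there is $x$ with $\limsup_nQ_n(x,B)>0$.
- **(L$_S$)** The same holds with $x=z$.
- **(L$_{loc}$)** Condition (E) holds at every point of a neighbourhood of $z$.

For $f\in\mathcal L$ define the uniform and the pointwise oscillation at $z$:
$$\omega^{u}(f,z)=\inf_{r>0}\ \limsup_{n}\ \sup_{x\in B(z,r)}|Q_nf(x)-Q_nf(z)|,$$
$$\omega^{p}(f,z)=\inf_{r>0}\ \sup_{x\in B(z,r)}\ \limsup_{n}|Q_nf(x)-Q_nf(z)|.$$
Always $0\le\omega^p\le\omega^u\le1$.

**Szarek** [11, Proposition 2.1] proved that an invariant probability measure exists if (E) holds at $z$ and $\{P^nf\}_n$ is equicontinuous at $z$ for every $f\in\mathcal L$. This hypothesis forces $\omega^u(\cdot,z)\equiv0$. Lasota and Szarek [8] gave a continuous-time version.

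**Gong and Liu** [2, Theorems 1.6 and 1.8] weakened the regularity assumption to $\omega^p(\cdot,z)\equiv0$, called Cesàro eventual continuity, and assumed (L$_S$) or (L$_{loc}$) in place of (E). Gong, Liu, Liu and Liu [3, Theorem 1.2] treat continuous time.

These are the strongest existence criteria of this type that I know. The more recent stability criteria in [9, 10] also assume a form of eventual continuity. The proofs in [11] and [2] show that $\{Q_n(z,\cdot)\}$ is tight.

Asymptotic couplings that succeed with positive probability are a standard tool for uniqueness of, and convergence to, an invariant measure [4, 7]. The coupling theorems in [4, 5] that also give existence assume contraction estimates and a Lyapunov function.

### 1.2. New results

Call a Borel set $A$ **frequent** if
$$d(A):=\limsup_n\ \sup_{x\in X}Q_n(x,A)>0 .$$
The starting point may vary with $n$. In particular, (E) implies that every ball about $z$ is frequent.

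A **core** is a nonempty closed set all of whose nonempty relatively open subsets are frequent. Each of (L$_S$) and (L$_{loc}$) implies that $z$ lies in a core (Lemma 5).

**Theorem A.** *Let $0\le\theta<1$, let $J\subset\mathbb N$ be infinite, and let $z\in X$. Assume one of the following.*

*(a) Every ball about $z$ is frequent, and for every $f\in\mathcal L$,*
$$\inf_{r>0}\ \limsup_{n\in J}\ \sup_{x\in B(z,r)}|Q_nf(x)-Q_nf(z)|\le\theta .$$

*(b) The point $z$ lies in a core $Z$, and for every $f\in\mathcal L$,*
$$\inf_{r>0}\ \sup_{x\in B(z,r)\cap Z}\ \limsup_{n\in J}|Q_nf(x)-Q_nf(z)|\le\theta .$$

*Then $P$ has an invariant probability measure. If $\theta=0$, then $Q_n(z,\cdot)$ converges weakly along $J$ to an invariant probability measure.*

The case $\theta=0$, $J=\mathbb N$ already contains the theorems of Szarek and of Gong and Liu. Theorem A also holds in continuous time (Section 4).

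For $\theta>0$, the sequence $Q_n(z,\cdot)$ need not be tight (Example 1). The bound $\theta<1$ is optimal, and $\theta$ cannot be allowed to depend on the Lipschitz constant of $f$ (Example 2). The two cases cannot be merged: (E) together with eventual continuity at every point does not imply existence (Example 3).

For couplings, the constants *can* depend on the scale. Let
$$c_\delta(x,y)=\sup\ \operatorname{Prob}\Big(\limsup_n\rho(X_n,Y_n)\le\delta\Big),$$
where the supremum is over all couplings of $\mathbb P_x$ and $\mathbb P_y$, Markovian or not.

**Theorem B.** *$P$ has an invariant probability measure if, for some $z\in X$, one of the following holds.*

*(a) Condition (E) holds at $z$, and $\liminf_{x\to z}c_\delta(x,z)>0$ for every $\delta>0$.*

*(b) For some core $Z$, the set $\{x\in Z: c_\delta(x,z)>0\text{ for all }\delta>0\}$ is nonmeagre in $Z$.*

Part (a) uses Szarek's original recurrence condition. The success probability need not approach 1 as $x\to z$, and it may tend to 0 arbitrarily fast as $\delta\to0$ (compare Example 4). For i.i.d. random continuous maps, (a) says that (E) and Lyapunov stability of $z$ with positive probability give a stationary measure.

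Part (b) needs no uniformity. It applies whenever (L$_S$) holds at $z$ and every $x$ near $z$ can be asymptotically coupled with $z$ with positive probability. Generalized couplings, whose marginals are only absolutely continuous with respect to $\mathbb P_x$ and $\mathbb P_z$, suffice here. Indeed, restrict such a measure to the set where both marginal densities are at most a large constant $C$, divide by $C$, and complete the result to a true coupling by adding a product measure.

**Corollary.** *Suppose that (E) holds at $z$, that from every starting point each ball about $z$ is almost surely visited infinitely often, and that $\liminf_{x,y\to z}c_\delta(x,y)>0$ for every $\delta>0$. Then $P$ has a unique invariant probability measure $\mu$. For every $x$, the empirical measures $\frac1n\sum_{i=1}^n\delta_{X_i}$ converge weakly to $\mu$, $\mathbb P_x$-almost surely.*

To state the general criterion, say that a set $A$ **sustains** a Borel function $f:X\to[0,1]$ **at level** $a$ if
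$$\limsup_n\ \inf_{x\in A}\mathbb P_x(L_nf\ge a)>0 .$$
This is automatic for $a\le0$. For $a>0$ we have $\mathbb P_x(L_nf\ge a)\ge Q_nf(x)-a$. Hence
$$A\text{ sustains }f\text{ at every level }a<\limsup_n\ \inf_{x\in A}Q_nf(x).\tag{1}$$

Given Borel probability measures $(\nu_n)$ and positive numbers $(\eta_\ell)$, call $f$ **large** if, for some $\ell$,
$$f\in\mathcal L_\ell\quad\text{and}\quad\limsup_n\nu_n(f)>1-\eta_\ell .$$

**Theorem C.** *The following are equivalent.*

*(i) $P$ has an invariant probability measure.*

*(ii) There exist $(\nu_n)$, $(\eta_\ell)$ and $a>0$ such that any finitely many large functions are sustained at level $a$ by a common frequent set.*

*If (i) holds, one can take $\nu_n=Q_n(z,\cdot)$ for a suitable $z$.*

Other characterizations of existence are known, in terms of compact sets [8, Proposition 3.1] or auxiliary measures [1]. The point of (ii) is that it is a direct weakening of Szarek's hypothesis. It asks only that functions with averages very close to 1 from $z$ have, with some probability, averages at least $a$ from the points of a frequent set.

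### 1.3. Method and credit

We first build a finitely additive invariant measure and then show that it has a nonzero countably additive part. The main step is to use *extreme* finitely additive invariant measures. Time averages concentrate under them, so an event of any fixed positive probability bounds the value of the measure (Lemma 2).

Several ingredients are borrowed. Finitely additive invariant measures are classical; see [12] and the references there. So is the principle that extreme invariant measures are ergodic. Extracting a countably additive part is the idea behind [8, Proposition 3.1]. The separated compact sets in Lemma 4 come from [11]; see also [6]. Our use of Baire's theorem corresponds to the nested-ball argument of [2].

## 2. Invariant means

Let $B_b$ be the space of bounded Borel functions with the supremum norm. A **mean** is a positive linear functional $m$ on $B_b$ with $m(1)=1$. We write $m(A)=m(1_A)$. The set $\mathcal I$ of means satisfying $m(Pg)=m(g)$ for all $g\in B_b$ is convex and weak\* compact. We will use the elementary bound
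$$\|Q_nP^kg-Q_ng\|\le 2k\|g\|/n.\tag{2}$$

**Lemma 1.** *Let $g\in B_b$ and $N\ge1$. As $n\to\infty$, we have $L_n(g-Q_Ng)\to0$ almost surely under every $\mathbb P_x$, and $\sup_x\mathbb E_x|L_n(g-Q_Ng)|\to0$.*

*Consequently, a Borel set $A$ is frequent if $\mathbb P_x(\limsup_nL_n1_A>0)>0$ for some $x$.*

*Proof.* We have $g-Q_Ng=u-Pu$ with $u=\frac1N\sum_{i=1}^N\sum_{j=0}^{i-1}P^jg\in B_b$. Moreover,
$$nL_n(u-Pu)=\sum_{i=1}^n\big(u(X_i)-Pu(X_{i-1})\big)+Pu(X_0)-Pu(X_n).$$
The sum is a martingale with increments bounded by $2\|u\|$. It is therefore $o(n)$ almost surely, and its $L^2$ norm is at most $2\|u\|\sqrt n$. This proves the first assertion.

Taking $g=1_A$ gives $\limsup_nL_n1_A\le\sup_yQ_N(y,A)$ almost surely, for every $N$. Thus $\limsup_nL_n1_A\le d(A)$ almost surely. ∎

**Lemma 2.** *For every frequent set $A$ there is $m\in\mathcal I$ with the following property: if $A$ sustains a Borel function $f:X\to[0,1]$ at level $a$, then $m(f)\ge a$.*

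*Proof.* Choose $n_j\to\infty$ and $x_j$ with $Q_{n_j}(x_j,A)\to d(A)$. By (2), any weak\* cluster point of the means $Q_{n_j}(x_j,\cdot)$ lies in $\mathcal I$, and it gives $A$ mass $d(A)>0$. By the Krein–Milman theorem, some extreme point $m$ of $\mathcal I$ has $m(A)>0$.

Extremality implies that every $P$-invariant linear functional $m'$ with $0\le m'\le m$ equals $m'(1)m$. This is clear if $m'(1)\in\{0,1\}$. Otherwise $m$ is a convex combination of the normalizations of $m'$ and $m-m'$, and both lie in $\mathcal I$.

Let $H$ be the Hilbert space obtained from $B_b$ and the form $\langle g,g'\rangle=m(gg')$ by dividing out null vectors and completing. Since $m((Pg)^2)\le m(P(g^2))=m(g^2)$, the operator $P$ induces a contraction of $H$.

Fix a Borel function $f:X\to[0,1]$. By von Neumann's mean ergodic theorem, $Q_Nf$ converges in $H$ to a vector $h$ with $Ph=h$. A fixed vector of a Hilbert space contraction is fixed by its adjoint. Hence
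$$m'(g):=\langle g,h\rangle=\lim_Nm(g\,Q_Nf)$$
is $P$-invariant. It satisfies $0\le m'\le m$ and $m'(1)=m(f)$. Therefore $m'=m(f)m$, which means that $h$ is the constant $m(f)$. By the Cauchy–Schwarz inequality,
$$m\big(|Q_Nf-m(f)|\big)\to0\qquad(N\to\infty).$$

Put $e_n(x)=\mathbb E_x|L_nf-m(f)|$. For every $N$,
$$e_n\le\sup_x\mathbb E_x|L_n(f-Q_Nf)|+Q_n|Q_Nf-m(f)|.$$
Apply $m$ and use its invariance. Let $n\to\infty$, using Lemma 1, and then let $N\to\infty$. This gives $m(e_n)\to0$.

If $a>m(f)$, then
$$m(e_n)\ge m(A)\,\big(a-m(f)\big)\inf_{x\in A}\mathbb P_x(L_nf\ge a).$$
So the infimum tends to 0, and $A$ does not sustain $f$ at level $a$. ∎

For a mean $m$ define
$$\kappa_m(\delta)=\sup\{m(F^\delta):F\subset X\text{ finite}\},\qquad \kappa_m=\inf_{\delta>0}\kappa_m(\delta).$$
The function $\kappa_m(\delta)$ is nondecreasing in $\delta$.

**Lemma 3.** *For every $m\in\mathcal I$ there is a finite invariant Borel measure $\mu$ on $X$ such that $\mu(X)\ge\kappa_m$ and $\mu(g)\le m(g)$ for all nonnegative $g\in C_b(X)$.*

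*Proof.* Fix $\varepsilon>0$ and put $\delta_i=2^{-i}$ for $i\ge1$. Choose finite sets $F_i$ such that $G_i=F_i^{\delta_i}$ satisfies $m(G_i)\ge\kappa_m(\delta_i)-\varepsilon2^{-i}$. For $i<n$ we have $G_i\cup G_n\subset(F_i\cup F_n)^{\delta_i}$, so $m(G_n\setminus G_i)\le\varepsilon2^{-i}$. Thus $W_n=G_1\cap\dots\cap G_n$ satisfies
$$m(W_n)\ge m(G_n)-\sum_{i<n}\varepsilon2^{-i}\ge\kappa_m-\varepsilon .$$

The set $K=\bigcap_i\overline{G_i}$ is closed and totally bounded, hence compact. Every open $U\supset K$ contains some $W_n$. Otherwise, points $x_n\in W_n\setminus U$ would form a totally bounded sequence, and by completeness a subsequence would converge to a point of $K\setminus U$. Therefore
$$m(U)\ge\kappa_m-\varepsilon\quad\text{for every open }U\supset K.\tag{3}$$

The restriction of $m$ to $C_b(X)=C(\beta X)$ is represented by a Radon probability measure $\hat m$ on the Stone–Čech compactification $\beta X$. Let $g\in C(\beta X)$ with $g\ge1_K$, and let $0<t<1$. Applying (3) to $U=X\cap\{g>t\}$ gives $\hat m(g)\ge t(\kappa_m-\varepsilon)$. By regularity, $\hat m(K)\ge\kappa_m-\varepsilon$.

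Since $X$ is completely metrizable, it is a $G_\delta$ subset of $\beta X$. Let $\mu$ be the restriction of $\hat m$ to $X$. As $\varepsilon$ was arbitrary, $\mu(X)\ge\kappa_m$. Clearly $\mu(g)\le m(g)$ for nonnegative $g\in C_b(X)$. For such $g$ the Feller property gives
$$(\mu P)(g)=\mu(Pg)\le m(Pg)=m(g).$$
The finite Borel measure $\mu P$ is Radon on $X$, so it is also a Radon measure on $\beta X$ carried by $X$. The last inequality thus gives $\mu P\le\hat m$ as measures, and hence $\mu P\le\mu$. The total masses agree, so $\mu P=\mu$. ∎

In the next lemma it is essential that the Lipschitz constant does not depend on $\eta$.

**Lemma 4.** *Let $m$ be a mean, let $(\nu_n)$ be Borel probability measures, and let $\ell\in\mathbb N$ and $\eta>0$. There is $f\in\mathcal L_\ell$ with*
$$\limsup_n\nu_n(f)>1-\eta\qquad\text{and}\qquad m(f)\le\kappa_m(4/\ell)+\eta .$$

*Proof.* Put $\delta=1/\ell$. Take nonempty finite sets $F_1\subset F_2\subset\cdots$ with dense union, and let $V_i=F_i^{3\delta}$. Passing to a subsequence of $(\nu_n)$, we may assume that $v_i=\lim_n\nu_n(V_i)$ exists for every $i$. Choose $p$ with $\sup_iv_i-v_p<\eta/4$.

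We construct integers $n_1<n_2<\cdots$ and compact, possibly empty, sets $K_1,K_2,\dots$ such that the sets $K_s^\delta$ are pairwise disjoint and
$$\nu_{n_s}(V_p\cup K_s)>1-\eta/2.\tag{4}$$
Suppose that the first $s-1$ of each have been chosen.

- By compactness, choose $i\ge p$ with $K_1\cup\dots\cup K_{s-1}\subset F_i^\delta$.
- Choose $n_s>n_{s-1}$ with $\nu_{n_s}(V_i\setminus V_p)<\eta/4$.
- By inner regularity, choose a compact $K_s\subset X\setminus V_i$ with $\nu_{n_s}(X\setminus(V_i\cup K_s))<\eta/4$.

Then (4) holds. Every point of $K_s$ is at distance at least $2\delta$ from the earlier compact sets, which gives the disjointness.

Partition $\mathbb N$ into $M$ infinite sets, where $M\ge1/\eta$ is an integer. By finite additivity, one of them, say $S$, satisfies $m(\bigcup_{s\in S}K_s^\delta)\le\eta$. Put
$$D=V_p\cup\bigcup_{s\in S}K_s,\qquad f=\big(1-\ell\rho(\cdot,D)\big)_+\in\mathcal L_\ell .$$
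By (4), $\nu_{n_s}(f)>1-\eta/2$ for all $s\in S$. The function $f$ vanishes outside $F_p^{4\delta}\cup\bigcup_{s\in S}K_s^\delta$, so $m(f)\le\kappa_m(4\delta)+\eta$. ∎

## 3. Proof of Theorem C

**(ii) ⇒ (i).** For each large $f$, consider the weak\* closed set $\{m\in\mathcal I:m(f)\ge a\}$. By (ii) and Lemma 2, these sets have the finite intersection property. By compactness there is a single $m\in\mathcal I$ with $m(f)\ge a$ for all large $f$.

Fix $\ell$ and $0<\eta<\eta_\ell$. The function $f$ given by Lemma 4 is large, so
$$a\le m(f)\le\kappa_m(4/\ell)+\eta.$$
Letting $\eta\to0$ and then $\ell\to\infty$ gives $\kappa_m\ge a>0$. Lemma 3 yields a nonzero finite invariant measure, which we normalize.

**(i) ⇒ (ii).** By the ergodic decomposition theorem there is an ergodic invariant probability measure $\mu$. Birkhoff's theorem, applied to a countable convergence-determining family, shows that $Q_n(x,\cdot)\to\mu$ weakly for $\mu$-almost every $x$. Let $z$ be such a point. Take $\nu_n=Q_n(z,\cdot)$ and $\eta_\ell=a=1/2$. Then $f\in\mathcal L$ is large exactly when $\mu(f)>1/2$.

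Given finitely many large functions, Egorov's theorem provides a Borel set $A$ with $\mu(A)>0$ on which $Q_nf\to\mu(f)$ uniformly for each of them. By (1), $A$ sustains them at level $1/2$. It is frequent because $\sup_xQ_n(x,A)\ge(\mu Q_n)(A)=\mu(A)$. ∎

## 4. Cores and the proof of Theorem A

Let $Z_z$ be the closure of $\bigcup_{n\ge0}\operatorname{supp}P^n(z,\cdot)$. It contains $z$, and the chain started at $z$ stays in it almost surely.

**Lemma 5.** *If $B\cap Z_z$ is frequent for every ball $B$ about $z$, then $Z_z$ is a core. Each of (L$_S$) and (L$_{loc}$) implies that $z$ lies in a core.*

*Proof.* Write $Z=Z_z$. The set $\{x:P(x,Z)=1\}$ is closed by the Feller property, and it has full measure for every $P^n(z,\cdot)$. It therefore contains $Z$.

Let $U$ be an open set meeting $Z$. Then $P^k(z,U)>0$ for some $k\ge0$. By lower semicontinuity, $P^k(\cdot,U)\ge b>0$ on some ball $B$ about $z$. Since the chain cannot leave $Z$, we get $P^k1_{U\cap Z}\ge b1_{B\cap Z}$. By (2), $d(U\cap Z)\ge b\,d(B\cap Z)>0$. So $Z$ is a core.

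Under (L$_S$) the hypothesis just used holds, because $Q_n(z,B\cap Z)=Q_n(z,B)$.

Under (L$_{loc}$), let $W$ be an open neighbourhood of $z$ at each point of which (E) holds. Every nonempty relatively open subset of $\overline W$ contains a ball of $X$ centred in $W$. So $\overline W$ is a core. ∎

The following fact is immediate, since a closed set that is not nowhere dense has interior points.

> **(∗)** If countably many closed sets cover a nonmeagre subset of a core $Z$, then one of them contains a nonempty relatively open subset of $Z$, and so is frequent.

By Baire's theorem, every nonempty relatively open subset of $Z$ is nonmeagre in $Z$.

**Proof of Theorem A.** Put $b(f)=\limsup_{n\in J}Q_nf(z)$. Fix a finite family $\mathcal F\subset\mathcal L$ and $\varepsilon>0$. By the Feller property, the sets
$$C_N=\{x:\ |Q_nf(x)-Q_nf(z)|\le\theta+\varepsilon\ \text{ for all }f\in\mathcal F\text{ and all }n\in J,\ n\ge N\}$$
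are closed. In case (a), some $C_N$ contains a ball about $z$. In case (b), the $C_N$ cover $B(z,r)\cap Z$ for some $r>0$, and (∗) applies. In both cases some $C_N$ is frequent. By (1), it sustains each $f\in\mathcal F$ at level $b(f)-\theta-2\varepsilon$.

By Lemma 2, the closed sets $\{m\in\mathcal I:m(f)\ge b(f)-\theta-2\varepsilon\}$, indexed by $f\in\mathcal L$ and $\varepsilon>0$, have the finite intersection property. Hence some $m\in\mathcal I$ satisfies
$$m(f)\ge b(f)-\theta\qquad\text{for all }f\in\mathcal L.\tag{5}$$
Apply Lemma 4 to the sequence $(Q_n(z,\cdot))_{n\in J}$. Together with (5), it gives $1-\eta-\theta\le\kappa_m(4/\ell)+\eta$ for all $\ell$ and $\eta$. Thus $\kappa_m\ge1-\theta>0$, and Lemma 3 provides a nonzero finite invariant measure $\mu$.

If $\theta=0$, then $\mu(X)=1$. Applying $\mu\le m$ to $f$ and $1-f$ shows that $\mu=m$ on $\mathcal L$. Applying (5) to $f$ and $1-f$ then gives $Q_nf(z)\to\mu(f)$ along $J$ for all $f\in\mathcal L$. This is weak convergence. ∎

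**Continuous time.** Let $(P_t)_{t\ge0}$ be a jointly measurable Feller semigroup, and put $\bar Q_t=t^{-1}\int_0^tP_s\,ds$. The resolvent $R=\int_0^\infty e^{-t}P_t\,dt$ is a Feller kernel. If $\Gamma_n$ is a sum of $n$ independent standard exponential variables, then
$$\frac1n\sum_{i=1}^nR^i=\frac1n\int_0^\infty\operatorname{Prob}(\Gamma_n>t)\,P_t\,dt .$$
In operator norm on $B_b$, this differs from $\bar Q_n$ by at most $\mathbb E|\Gamma_n-n|/n\le n^{-1/2}$. Also $\|\bar Q_t-\bar Q_{\lfloor t\rfloor}\|\le2/t$ for $t\ge1$.

Consequently, frequent sets, cores, the conditions of Section 1.1 on Cesàro averages, and the hypotheses of Theorem A are the same for $(P_t)$ and for $R$. If $\mu R=\mu$, then $\mu\bar Q_n\to\mu$ in total variation. Since $\|\bar Q_nP_s-\bar Q_n\|\le2s/n$, it follows that $\mu P_s=\mu$ for all $s$. So Theorem A holds with $\bar Q_t$ in place of $Q_n$.

## 5. Proofs of Theorem B and the Corollary

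We use Lévy's zero–one law in the following form. If $H$ is a shift-invariant path event, then $\mathbb P_{X_n}(H)\to1_H$ almost surely under every $\mathbb P_x$.

**Proof of Theorem B.**

*Step 1. There are a core $Z$, nonmeagre subsets $M_1\supset M_2\supset\cdots$ of $Z$, and numbers $\gamma_\ell>0$ such that*
$$c_{1/(8\ell)}(x,z)>\gamma_\ell\qquad\text{for all }x\in M_\ell.\tag{6}$$

In case (b), let $M_0$ be the given nonmeagre set. Once $M_{\ell-1}\subset M_0$ is chosen, it is the union over $k\in\mathbb N$ of the sets $\{x\in M_{\ell-1}:c_{1/(8\ell)}(x,z)>1/k\}$. One of these is nonmeagre, and we take it as $M_\ell$.

In case (a), it suffices to show that $Z_z$ is a core. We can then take $M_\ell=B(z,r_\ell)\cap Z_z$ with sufficiently small decreasing radii $r_\ell$.

Fix $\delta>0$. Choose $\gamma>0$ and a ball $O\subset B(z,\delta)$ about $z$ on which $c_\delta(\cdot,z)>\gamma$. The event $H=\{\limsup_nL_n1_O>0\}$ is shift-invariant. By (E) and Fatou's lemma, $\mathbb P_x(H)>0$ for some $x$. Almost surely on $H$, the chain visits $O$ infinitely often and $\mathbb P_{X_n}(H)\to1$. Hence some $y\in O$ has $\mathbb P_y(H)>1-\gamma$.

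Couple $(X_n)\sim\mathbb P_y$ and $(Y_n)\sim\mathbb P_z$ so that $\limsup_n\rho(X_n,Y_n)\le\delta$ with probability greater than $\gamma$. With positive probability this event occurs and the path $(X_n)$ lies in $H$. In that case $Y_n\in B(z,3\delta)$ for all large $n$ with $X_n\in O$, and these $n$ have positive upper density. Since $(Y_n)$ stays in $Z_z$, Lemma 1 shows that $B(z,3\delta)\cap Z_z$ is frequent. As $\delta$ was arbitrary, Lemma 5 shows that $Z_z$ is a core.

*Step 2. Condition (ii) of Theorem C holds with $\nu_n=Q_n(z,\cdot)$, $\eta_\ell=\gamma_\ell/8$ and $a=1/2$.*

Let $f$ be large, and let $\ell=\ell(f)$ be as in the definition. Then $J_f=\{n:Q_nf(z)>1-\eta_\ell\}$ is infinite. By Markov's inequality applied to $1-L_nf$,
$$\mathbb P_z(L_nf<3/4)\le4\eta_\ell=\gamma_\ell/2\qquad(n\in J_f).\tag{7}$$

Let $x\in M_\ell$, and take a coupling of $\mathbb P_x$ and $\mathbb P_z$ witnessing (6). With probability greater than $\gamma_\ell$ we have $\limsup_n|f(X_n)-f(Y_n)|\le1/8$. Hence, for all sufficiently large $n$, the $n$-th time averages of $f$ along the two paths differ by at most $1/4$ with probability greater than $\gamma_\ell$. Together with (7), this gives
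$$\mathbb P_x(L_nf\ge1/2)\ge\gamma_\ell/2\qquad\text{for all sufficiently large }n\in J_f.\tag{8}$$

By the Feller property, the law of $(X_1,\dots,X_n)$ under $\mathbb P_x$ is weakly continuous in $x$. The condition $L_nf\ge1/2$ defines a closed subset of $X^n$, so the left side of (8) is upper semicontinuous in $x$.

Now let $\mathcal F$ be a finite family of large functions. The sets
$$C_N=\{x:\ \mathbb P_x(L_nf\ge1/2)\ge\gamma_{\ell(f)}/2\ \text{ for all }f\in\mathcal F\text{ and all }n\in J_f,\ n\ge N\}$$
are closed. By (8) and the nesting of the $M_\ell$, they cover $M_{\ell^*}$, where $\ell^*=\max_{f\in\mathcal F}\ell(f)$. By (∗), some $C_N$ is frequent. By its definition it sustains every $f\in\mathcal F$ at level $1/2$. Theorem C now applies. ∎

**Proof of the Corollary.** By Theorem B(a) there is an invariant probability measure, hence an ergodic one, $\mu$. Every ball about $z$ has positive $\mu$-measure, since the stationary chain visits it.

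Fix $f\in\mathcal L_\ell$ and $\delta>0$. Choose $\gamma>0$ and a ball $O$ about $z$ with $c_\delta>\gamma$ on $O\times O$. By Birkhoff's theorem there is $y\in O$ such that $L_nf\to\mu(f)$ $\mathbb P_y$-almost surely. Coupling with $y$ shows that the shift-invariant event
$$H=\{\limsup_n|L_nf-\mu(f)|\le\ell\delta\}$$
satisfies $\mathbb P_x(H)\ge\gamma$ for all $x\in O$. From every starting point $O$ is visited infinitely often, so Lévy's law gives $\mathbb P_x(H)=1$ for all $x\in X$.

Let $\delta\to0$ along a sequence, and let $f$ run through a countable convergence-determining subset of $\mathcal L$. This gives the almost sure convergence of the empirical measures. Taking expectations, $Q_n(x,\cdot)\to\mu$ weakly for every $x$, which implies uniqueness. ∎

## 6. Examples

Three of the examples use the following construction. Let $X$ be a countable set and let $\Lambda\subset X$ be a set of *labels*. Each $x$ has a label $\varphi(x)\in\Lambda$, with $\varphi$ the identity on $\Lambda$. It also has a *weight* $w(x)\in[0,1]$, which vanishes exactly on $\Lambda$. For $x\ne y$ put
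$$\rho(x,y)=1_{\{\varphi(x)\ne\varphi(y)\}}+w(x)+w(y).$$
This is a metric. Points of positive weight are isolated, and $\rho(x,\varphi(x))=w(x)$. A Cauchy sequence that is not eventually constant has an eventually constant label and weights tending to 0, so it converges to that label. Thus $X$ is complete.

### Example 1. Theorem A applies although $Q_n(z,\cdot)$ is not tight

Fix $0<\theta<1$. Let $\Lambda=\{0,1,2,\dots\}\cup\{*\}$, with the following kernel $p$. From $0$, move to $1$ with probability $\theta$ and to $*$ otherwise. From $i\ge1$, move to $i+1$. The state $*$ is absorbing.

Add points $(k,t,\lambda)$, for integers $k\ge1$, $t\ge0$ and $\lambda\in\Lambda$, with label $\lambda$ and weight $1/k$. From $(k,t,\lambda)$, move to $(k,t+1,0)$ with probability $1/k$. Otherwise move to $(k,t+1,\lambda')$, where $\lambda'\sim p(\lambda,\cdot)$.

The chain is Feller, because the reset probability tends to 0 with the weight. Starting from weight $1/k$, the label equals $0$ with probability $1/k$ at every time $n\ge1$. So (E) holds at $z=0$.

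At each time $n\ge1$, the label is $*$ with probability $1-\theta$ when starting from $0$. When starting from $(k,t,0)$, this probability is $(1-1/k)(1-\theta)$. Hence
$$|P^nf(k,t,0)-P^nf(0)|\le\theta+(\ell+1)/k\qquad(f\in\mathcal L_\ell,\ n\ge1),$$
and Theorem A(a) applies at $0$. But $Q_n(0,\cdot)$ sends mass $\theta$ along the discrete ray $1,2,\dots$, so it is not tight.

The hypotheses of Szarek and of Gong and Liu fail at every point of $X$. Condition (E) fails outside $\Lambda$, since those points are isolated and visited at most once. It remains to check that $\omega^p\not\equiv0$ at each point of $\Lambda$. At weight $1/k$, the labels form a Doeblin chain whose stationary law gives $*$ mass $(1-1/k)(1-\theta)$.

- For $f=1_{\{\varphi=*\}}$, this gives $\omega^p(f,*)=\theta$, and $\omega^p(f,i)=1-\theta$ for $i\ge1$.
- For $f=1_{\{\varphi\in D\}}$, where $D\subset\mathbb N$ has lower density 0 and upper density 1, $Q_nf$ converges at every point of positive weight. Meanwhile $Q_nf(0)$ oscillates between $0$ and $\theta$. So $\omega^p(f,0)\ge\theta/2$.

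### Example 2. The threshold is sharp

Let $T$ be an irrational rotation of the circle, and let $G$ be a dense $G_\delta$ set of Lebesgue measure zero. Give the invariant dense $G_\delta$ set $X=\bigcap_{j\in\mathbb Z}T^jG$ a complete compatible metric, and put $Pf=f\circ T$. There is no invariant probability measure, because Lebesgue measure is the only one on the circle.

Every nonempty open subset of $X$ contains the trace of an arc. An arc is visited with limiting frequency equal to its length, uniformly in the starting point. So $X$ is a core, and (E), (L$_S$) and (L$_{loc}$) hold everywhere.

Fix $x_0\in X$ and let $f\in\mathcal L_\ell$. One of $f$ and $1-f$ is at least $1/3$ on $B(x_0,1/(6\ell))$. The Cesàro averages of that function are eventually at least some $\beta_\ell>0$ everywhere, where $\beta_\ell$ depends only on $\ell$. Hence
$$\omega^u(f,z)\le1-\beta_\ell\qquad\text{for all }z\in X,\ f\in\mathcal L_\ell .$$
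Thus both parts of Theorem A fail for $\theta=1$. They also fail if $\theta<1$ is allowed to depend on $\ell$.

### Example 3. Condition (E) and eventual continuity do not imply existence

Let $\Lambda=\{0,1,2,\dots\}$. Add points $(k,t)$, for integers $k\ge2$ and $t\ge0$, of weight $1/k$. The label of $(k,t)$ is the residue $t\bmod k^2$ if this residue is less than $k$, and is $t$ otherwise.

Define $T(i)=i+1$ and $T(k,t)=(k,t+1)$. If $k>i+1$ and $(k,t)$ has label $i$, then $(k,t+1)$ has label $i+1$. So $T$ is continuous, and $Pf=\frac12(f+f\circ T)$ is Feller. The expected number of visits to any state is at most 2. Since $X$ is countable, there is no invariant probability measure.

Let $S_n$ be binomial with parameters $n$ and $1/2$. Then
$$P^nf(k,t)=\mathbb Ef(k,t+S_n),\qquad P^nf(i)=\mathbb Ef(i+S_n).$$
As $n\to\infty$, the law of $S_n\bmod k^2$ tends to the uniform law. Also, the total variation distance between the laws of $t+S_n$ and $i+S_n$ tends to 0. For $f\in\mathcal L_\ell$ we have $|f(k,s)-f(s)|\le\ell/k$ unless $s\bmod k^2<k$. Therefore
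$$\limsup_n|P^nf(k,t)-P^nf(i)|\le(\ell+1)/k .$$
It follows that $\limsup_{x\to z}\limsup_n|P^nf(x)-P^nf(z)|=0$ for all $z\in X$ and $f\in\mathcal L$. In particular $\omega^p\equiv0$.

Finally, $\liminf_nP^n((k,0),B(0,2/k))\ge k^{-2}$, so (E) holds at $0$. Thus the core in Theorem A(b) cannot be replaced by (E), even when $\theta=0$.

### Example 4. Theorem B applies although the oscillation is maximal

Take a single label $z$, which is absorbing. Add points $a_{k,t}$ and $b_{k,t}$, for integers $k\ge1$ and $t\ge0$, of weight $1/k$. From $b_{k,t}$, move to $b_{k,t+1}$. From $a_{k,t}$, move to $a_{k,t+1}$ with probability $1-1/k$, and to $b_{i,0}$ with probability $2^{-i}/k$ for each $i\ge1$. This chain is Feller, and (E) holds at $z$ and nowhere else.

From any $a_{k,t}$, the chain ends up in the row $(b_{i,s})_{s\ge0}$ with probability $2^{-i}$. Hence $c_\delta(x,z)\ge2^{-\lceil1/\delta\rceil}$ for $x\in B(z,\delta)$, and Theorem B(a) applies.

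For $f=\min(1,\ell w)\in\mathcal L_\ell$, however, $Q_nf(z)=0$ and $\lim_nQ_nf(a_{k,t})\ge1-2^{-\ell}$. So $\sup_{f\in\mathcal L}\omega^p(f,z)=1$.
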